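\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[round]{natbib}

\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\A}{{\bs{A}}}
\newcommand{\B}{{\bs{B}}}
\newcommand{\C}{{\bs{C}}}
\newcommand{\D}{{\bs{D}}}
\newcommand{\V}{{\bs{V}}}
\newcommand{\W}{{\bs{W}}}
\newcommand{\bL}{{\bs{L}}}
\newcommand{\bR}{{\bs{R}}}
\newcommand{\bS}{{\bs{S}}}
\newcommand{\bT}{{\bs{T}}}
\newcommand{\va}{{\bs{a}}}
\newcommand{\vb}{{\bs{b}}}
\newcommand{\vc}{{\bs{c}}}
\newcommand{\vd}{{\bs{d}}}
\newcommand{\vw}{{\bs{w}}}
\newcommand{\giv}{\,|\,}
\newcommand{\indep}{\mathrel{\perp\mkern-10mu\perp}}
\DeclareMathOperator{\Do}{do}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\an}{an}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rmk}[lem]{Remark}

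\title{An Elementary Proof of the e-Separation Theorem for Marginalized DAGs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, from the definitions, of Evans's theorem that
e-separation in a directed acyclic graph (DAG) with latent variables constrains
the observed distribution. Dropping the factors of the deleted variables can
only increase the density, and a reachability argument splits the relevant
remaining factors into two groups. The proof needs no node splitting or
moralization, and does not assume the global Markov property, which it yields
as a special case. The associated bounds on causal effects follow in the same
way.
\end{abstract}

\section{Introduction}
\label{sec:intro}

When some of the variables in a directed acyclic graph (DAG) model are hidden,
the distribution of the others may be subject to inequalities as well as to
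conditional independences. The standard example is the instrumental inequality
of \citet{pearl:95}. \citet[Theorem 4.2]{evans:12} showed that constraints of
this kind can be read from a general graph, using a criterion which he called
e-separation.

Evans's proof builds a second model in which the deleted variables remain
random, but their children respond to fixed values. It then appeals to two
results. One is a lemma, stated without proof, which converts e-separation into
d-separation in the graph of the second model. The other is the global Markov
property \citep{verma:88}, which is itself the case of the theorem in which
nothing is deleted. That property is usually proved by showing that
d-separation is equivalent to separation in a moral graph, and then applying
the Markov property for undirected graphs \citep{lauritzen:90}; see
\citet{fritz:23} and \citet{diguardia:26} for diagrammatic alternatives. The
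later accounts of e-separation that we know either cite Evans's proof
\citep{pienaar:17} or recast it in terms of node splitting
\citep{finkelstein:21}.

Here we do without the second model and without both of these results. In
their place we use the fact that a probability is at most one, and a graphical
lemma with a two-paragraph proof.

The ingredients have precedents. Bounding a probability by dropping factors is
the idea behind the bounds of \citet{robins:89} and \citet{manski:90}, and is
used systematically by \citet{kang:06}. Our lemma is a variant of the test for
d-separation in \citet[Chapter 4]{darwiche:09}, from which we take the device
of erasing the edges that leave the conditioning set; a related partition
appears in \citet{henson:14}. Treating d-separation by reachability goes back
to \citet{geiger:90}, and sorting the factors into two groups is also the last
step of the moral graph proof. What we contribute is a short route through
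these ideas to the whole theorem.

We fix notation in \S\ref{sec:dags} and illustrate the argument on the
instrumental variables model in \S\ref{sec:iv}. The general proof is in
\S\ref{sec:other}, and depends only on \S\ref{sec:dags}. Examples follow in
\S\ref{sec:exm} and a comparison of the proofs in \S\ref{sec:discuss}; an
appendix derives the causal bounds.

\section{Graphical Models}
\label{sec:dags}

Let $\G$ be a DAG on a finite vertex set $\V$, and write $\pa(V)$ for the
parents of $V$ in $\G$. A \emph{path} is a sequence of one or more distinct
vertices, each adjacent to the next. If there is a directed path from $V$ to
$V'$ then $V$ is an \emph{ancestor} of $V'$, and $V'$ a \emph{descendant} of
$V$; this includes the case $V=V'$. We write $\an(\bR)$ for the set of
ancestors of members of $\bR$, and call $\bR$ \emph{ancestral} if it contains
the parents of all its members.

An internal vertex of a path is a \emph{collider} if both its edges on the path
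point towards it, and a \emph{non-collider} otherwise. The path is
\emph{blocked} by $\C$ if it has a non-collider in $\C$ or a collider outside
$\an(\C)$. If $\C$ blocks all paths between $\A$ and $\B$, these sets are
\emph{d-separated} by $\C$.

Each vertex is also a random variable, either observed or latent. Densities are
taken with respect to a product of $\sigma$-finite measures, with counting
measure for discrete variables. A distribution $P$ \emph{factorizes} according
to $\G$ if its density is $p=\prod_{V\in\V} f(V\giv\pa(V))$, where each factor
is a probability density in $V$ for every value of the parents. The margin over
an ancestral set $\bR$ is then
\begin{align}
p(\bR)=\prod_{V\in\bR} f(V\giv\pa(V)). \label{eqn:anc}
\end{align}
To see this, integrate out the other variables, children before parents. When
its turn comes, each appears only in its own factor, which integrates to one.
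The case $\bR=\emptyset$ shows that every product of this form is a probability
density. We use no property of DAG models other than (\ref{eqn:anc}).

\section{Instrumental Variables}
\label{sec:iv}

The instrumental variables (IV) model has edges $Z\to X\to Y$ and
$X\leftarrow U\to Y$, with $U$ latent. Take $X$, $Y$ and $Z$ to be discrete,
and let $\xi\neq\xi'$ be two states of $X$.

\begin{prop}[\citealp{evans:12}, Proposition 3.1]
If $P$ is in the IV model, there is a distribution $P^*$ with
$Y\indep Z\,[P^*]$ and $p^*(\xi,y\giv z)=p(\xi,y\giv z)$ for all $y,z$.
\end{prop}

\begin{proof}
Since $f(\xi\giv z,u)\leq 1$,
\begin{align*}
p(\xi,y\giv z)&=\int f(u)\,f(\xi\giv z,u)\,f(y\giv \xi,u)\,du\\
&\leq\int f(u)\,f(y\giv\xi,u)\,du\;\equiv\; q(y),
\end{align*}
and $q$ sums to one. Keep $p(z)$ and $p(\xi,y\giv z)$ as they are, set
$p^*(\xi',y\giv z)=q(y)-p(\xi,y\giv z)$, and give no mass to other states of
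$X$. Then $p^*(y\giv z)=q(y)$.
\end{proof}

\begin{rmk}
Maximizing the bound over $z$ and summing over $y$ gives the instrumental
inequality, $\sum_y\max_z p(\xi,y\giv z)\leq 1$; this is how it is derived by
\citet[\S4.2]{kang:06}. Compatibility with an independence asks for nothing
beyond the bound, because the surplus can be put on a spare state.
\end{rmk}

\section{General Models}
\label{sec:other}

Let $\A$, $\B$, $\C$ and $\D$ be disjoint sets of observed vertices, and let
$\G_\W$ be the subgraph induced on $\W=\V\setminus\D$. If $\C$ d-separates $\A$
from $\B$ in $\G_\W$, they are said to be \emph{e-separated} by $\C$ after
deletion of $\D$. Let $\HH$ be $\G_\W$ with all edges out of $\C$ erased.

\begin{lem}\label{lem:split}
If $\A$ and $\B$ are e-separated by $\C$ after deletion of $\D$, then $\HH$ has
disjoint ancestral sets $\bS\supseteq\A$ and $\bT\supseteq\B$ with
$\C\subseteq\bS\cup\bT$.
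\end{lem}

\begin{proof}
We work in $\HH$. Call a path \emph{open} if all its colliders are in
$\an(\C)$, and let $\bL$ be the set of vertices reached from $\A$ by open
paths. A non-collider has an outgoing edge, so it is not in $\C$. Open paths
are therefore unblocked in $\G_\W$, and $\bL\cap\B=\emptyset$.

An open path ending at $V$ can be extended to any neighbour of $V$, or cut
short there if it has visited that neighbour already. The result is open unless
$V$ has become a collider outside $\an(\C)$. Hence $\bL$ contains (i) the
children of its members, and (ii) the parents of its members in $\an(\C)$. Put
\begin{align*}
\bS=\an(\A)\cup\big(\bL\cap\an(\C)\big),\qquad \bT=\W\setminus\bL.
\end{align*}
Then $\bT$ is ancestral by (i), $\bS$ is ancestral by (ii), and together they
cover $\C$. They are disjoint because directed paths have no colliders, so that
$\an(\A)\subseteq\bL$.
\end{proof}

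We state the theorem in the generality of \citet[Remark 4.5]{evans:12}: the
variables in $\D$ are discrete, and all other state spaces are arbitrary.
Conditional densities are compared wherever they are defined.

\begin{thm}[\citealp{evans:12}, Theorem 4.2]\label{thm:ineq}
Let $P$ factorize according to $\G$. Suppose that $\A$ and $\B$ are e-separated
by $\C$ after deletion of $\D$, and that $\C$ contains no descendant of $\D$.
Then for each value $\vd$ of $\D$ there is a distribution $P^*$ with
$\A\indep\B\giv\C\,[P^*]$ and
\begin{align*}
p^*(\va,\vb,\vd\giv\vc)=p(\va,\vb,\vd\giv\vc)\qquad\text{for all }\va,\vb,\vc.
\end{align*}
If $\A$ also contains no descendant of $\D$, then in addition
$p^*(\vb,\vd\giv\va,\vc)=p(\vb,\vd\giv\va,\vc)$.
\end{thm}

\begin{proof}
\emph{Drop the factors of $\D$.} Set $\D=\vd$ in every factor, and let
\begin{align*}
q(\vw)=\prod_{V\in\W} f(V\giv\pa(V)).
\end{align*}
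This is the density of a distribution $Q$ which factorizes according to
$\G_\W$. The dropped factors are probabilities, so
\begin{align}
p(\vw,\vd)\leq q(\vw). \label{eqn:dom}
\end{align}
The non-descendants of $\D$ form an ancestral set with the same factors in $p$
and $q$, so by (\ref{eqn:anc}) they have the same distribution under $P$ and
$Q$.

\emph{Split the rest.} Take $\bS$ and $\bT$ from Lemma \ref{lem:split}. In
$\G_\W$ the parents of $\bS$ lie in $\bS\cup\C$, and those of $\bT$ in
$\bT\cup\C$. Thus $\bS\cup\bT$ is ancestral, and
\begin{align}
q(\bS\cup\bT)=\prod_{V\in\bS} f(V\giv\pa(V))\prod_{V\in\bT} f(V\giv\pa(V)),
\label{eqn:split}
\end{align}
where the two products share no variable outside $\C$. Integrating out all but
$\A$, $\B$ and $\C$ leaves $q(\va,\vb,\vc)=g(\va,\vc)\,h(\vb,\vc)$ for some $g$
and $h$; that is, $\A\indep\B\giv\C\,[Q]$.

\emph{Put the surplus on a spare state.} Choose $\vd'\neq\vd$ and set
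\begin{align*}
p^*(\vw,\vd)=p(\vw,\vd),\qquad p^*(\vw,\vd')=q(\vw)-p(\vw,\vd),
\end{align*}
with $p^*=0$ elsewhere. (If there is no other state, as when $\D=\emptyset$,
then (\ref{eqn:dom}) is an equality and we take $P^*=P$.) By (\ref{eqn:dom})
this is a distribution with margin $Q$, so it has the required independence.
Finally $p^*(\va,\vb,\vc,\vd)=p(\va,\vb,\vc,\vd)$. Divide by $p^*(\vc)=p(\vc)$
for the first claim, and by $p^*(\va,\vc)=p(\va,\vc)$ for the second.
\end{proof}

\begin{cor}[\citealp{evans:12}, Corollary 4.3]
Let the latent variables have no parents, and the observed ones be discrete.
Suppose that $X$ and $Y$ are observed, have at least two states each, are not
adjacent, and have no common latent parent. If adding $X\to Y$ leaves the graph
acyclic, then it strictly enlarges the model for the observed variables.
\end{cor}

\begin{proof}
Let $\D$ consist of the other observed vertices; deleting it leaves no path
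from $X$ to $Y$. Consider the observed distribution in which $\D=\vd$ with
probability one, and $X$ and $Y$ record the same fair coin toss. It can be
realized once $X\to Y$ is added. Any $P^*$ which agrees with it on $\D=\vd$ has
no mass left to place elsewhere, so makes $X$ and $Y$ dependent. By Theorem
\ref{thm:ineq} it cannot be realized in $\G$.
\end{proof}

\begin{rmk}
The proof exhibits the constraint as an inequality,
\begin{align}
p(\va,\vb,\vd\giv\vc)\leq q(\va\giv\vc)\,q(\vb\giv\vc). \label{eqn:prod}
\end{align}
If $\A$ contains no descendant of $\D$, this reduces to
$p(\vb,\vd\giv\va,\vc)\leq q(\vb\giv\vc)$.
\end{rmk}

\subsection{Causal Bounds}

If $\G$ is interpreted causally, an intervention fixes some variables and
removes their factors \citep{pearl:09}, so $q(\vw)=p(\vw\giv\Do(\vd))$. The
same two facts, (\ref{eqn:dom}) and (\ref{eqn:split}), then give Evans's bounds
for the effect of a single edge.

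\begin{thm}[\citealp{evans:12}, Theorem 4.6]\label{thm:causal}
Let $\{X\}$, $\{Y\}$, $\C$ and $\D$ be disjoint sets of discrete observed
variables, where $\C$ contains no descendant of $\D$. Suppose that $\G$ has an
edge $X\to Y$, without which $X$ and $Y$ would be e-separated by $\C$ after
deletion of $\D$. Write $\theta=p(y\giv\Do(x,\vd),\vc)$ and
$\epsilon=1-p(\vd\giv\vc)$. Whenever the terms are defined,
\begin{align*}
\frac{p(x,y,\vd\giv\vc)}{p(x,\vd\giv\vc)+\epsilon}\leq\theta\leq
\frac{p(x,y,\vd\giv\vc)+\epsilon}{p(x,\vd\giv\vc)+\epsilon},
\end{align*}
and, if $X$ is not a descendant of $\D$,
\begin{align*}
p(y,\vd\giv x,\vc)\leq\theta\leq p(y,\vd\giv x,\vc)+1-p(\vd\giv x,\vc).
\end{align*}
\end{thm}

The proof is in the appendix. Subtracting the bounds for two values of $x$
bounds the average controlled direct effect.

\section{Examples}
\label{sec:exm}

Both graphs in this section are from \citet[\S5]{evans:12}. The unrelated
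confounding model has edges $Z\leftarrow X\to Y$, a latent parent $U_1$ of $X$
and $Z$, and a latent parent $U_2$ of $X$ and $Y$. Deleting $X$ leaves the two
pieces $\bS=\{U_1,Z\}$ and $\bT=\{U_2,Y\}$, and (\ref{eqn:prod}) reads
$p(\xi,y,z)\leq q(y)\,q(z)$. If $y\neq y'$ and $z\neq z'$, the Cauchy--Schwarz
inequality eliminates $q$ to give
\begin{align*}
\sqrt{p(\xi,y,z)}+\sqrt{p(\xi,y',z')}\leq 1.
\end{align*}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}
[rv/.style={circle, draw, thick, minimum size=6.5mm, inner sep=0.3mm},
 sh/.style={rv, fill=black!15}, >=stealth]
\begin{scope}
 \node[rv] (X) at (0,0) {$X$};
 \node[rv] (Z) at (1.4,0) {$Z$};
 \node[rv] (W) at (2.8,0) {$W$};
 \node[rv] (Y) at (4.2,0) {$Y$};
 \node[rv] (U1) at (0.7,1.1) {$U_1$};
 \node[rv] (U2) at (2.1,1.1) {$U_2$};
 \node[rv] (U3) at (3.5,1.1) {$U_3$};
 \foreach \x/\y in {U1/X,U1/Z,U2/Z,U2/W,U3/W,U3/Y}
   \draw[->, thick] (\x) -- (\y);
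 \draw[->, thick] (W) to[bend left=40] (X);
 \draw[->, thick] (Z) to[bend right=40] (Y);
 \node at (2.1,-1.2) {(a)};
\end{scope}
\begin{scope}[xshift=60mm]
 \node[sh] (X) at (0,0) {$X$};
 \node[sh] (Z) at (1.4,0) {$Z$};
 \node[rv] (Y) at (4.2,0) {$Y$};
 \node[sh] (U1) at (0.7,1.1) {$U_1$};
 \node[sh] (U2) at (2.1,1.1) {$U_2$};
 \node[rv] (U3) at (3.5,1.1) {$U_3$};
 \foreach \x/\y in {U1/X,U1/Z,U2/Z,U3/Y}
   \draw[->, thick] (\x) -- (\y);
 \node at (2.1,-1.2) {(b)};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{(a) A DAG in which $U_1$, $U_2$ and $U_3$ are latent. (b) The graph
$\HH$ for $\C=\{Z\}$ and $\D=\{W\}$, with $\bS$ shaded and $\bT$ unshaded.}
\label{fig:exm}
\end{figure}

In Figure \ref{fig:exm}(a), take $\A=\{X\}$, $\B=\{Y\}$, $\C=\{Z\}$ and
$\D=\{W\}$. Lemma \ref{lem:split} produces the sets in Figure \ref{fig:exm}(b),
and so $p(x,y,w\giv z)\leq q(x\giv z)\,q(y\giv z)$. Neither $Y$ nor $Z$
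descends from $W$, so $q(y\giv z)=p(y\giv z)$. Hence
$\sum_x\max_y p(x,w\giv y,z)\leq 1$ for every $w$ and $z$.

\section{Discussion}
\label{sec:discuss}

The argument saves work in two places. First, $Q$ lives on $\G_\W$, the graph
in which e-separation is defined, so the hypothesis never has to be transferred
to a model with split nodes. A reader who grants the global Markov property, as
the original proof does, can skip Lemma \ref{lem:split} and the middle step of
our proof altogether. What remains is the inequality (\ref{eqn:dom}), the
agreement of $P$ and $Q$ on non-descendants, and a subtraction.

Second, that property need not be granted. The laborious part of its usual
proof is to turn a path in a moral graph into an unblocked path of the DAG, by
rerouting it at colliders and dealing with self-intersections. In Lemma
\ref{lem:split} a path is only ever extended by one edge or cut short, so these
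cases do not arise.

Our $P^*$ generally differs from Evans's away from $\D=\vd$, and unlike his it
need not factorize according to a subgraph of $\G$. The theorem makes no such
demand, and the constraints on $P$ are the same. In particular they remain
necessary for membership of the model, but are not in general sufficient.

\appendix

\section{Proof of the Causal Bounds}

\begin{proof}[Proof of Theorem \ref{thm:causal}]
Define $q$ from $\G$ as before; (\ref{eqn:dom}) and the agreement of $P$ and
$Q$ on non-descendants of $\D$ did not use any separation. Apply Lemma
\ref{lem:split} to the graph without $X\to Y$, to obtain $\bS\ni X$ and
$\bT\ni Y$. With the edge restored, $\bS\cup\bT$ is still ancestral in $\G_\W$,
so (\ref{eqn:split}) holds, although its second product now involves $x$ as
well. Intervening on $X$ removes a factor from the first product only. Thus
\begin{align*}
q(x,y,\vc)&=g(x,\vc)\,h(x,y,\vc),\\
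p(y,\vc\giv\Do(x,\vd))&=\tilde g(x,\vc)\,h(x,y,\vc),
\end{align*}
with the same $h$. If $q(x,\vc)=0$ then $p(x,\vd\giv\vc)=0$ by (\ref{eqn:dom}),
and the first pair of bounds reads $0\leq\theta\leq1$. Otherwise, normalizing
over $y$ gives $\theta=q(x,y\giv\vc)/q(x\giv\vc)$.

By (\ref{eqn:dom}) and $q(\vc)=p(\vc)$, the numerator is at least
$p(x,y,\vd\giv\vc)$, while
\begin{align*}
q(x\giv\vc)=1-\sum_{x'\neq x}q(x'\giv\vc)
\leq 1-\sum_{x'\neq x}p(x',\vd\giv\vc)=p(x,\vd\giv\vc)+\epsilon.
\end{align*}
If $X$ is not a descendant of $\D$, we can instead use
$q(x\giv\vc)=p(x\giv\vc)$, which is positive when the second pair of bounds is
defined. This proves both lower bounds. Summing each over the values
$y'\neq y$ bounds $1-\theta$ from below, and gives the corresponding upper
bound.
\end{proof}

\end{document}
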